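\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\Mass}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}

\begin{document}
\title[Mass, decay and rigidity for the quasilinear Liouville equation]{Mass, decay and rigidity for the quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of solutions of $-\Delta_nu=e^u$ on complete noncompact $n$-manifolds with nonnegative Ricci curvature. If the mass $\Mass$ is finite and the asymptotic volume ratio $\theta$ is positive, we prove that $u/\log r$ converges to $-(\Mass/(\theta|\mathbb S^{n-1}|))^{1/(n-1)}$. This settles a conjecture of X.~Cai in every dimension. It also shows that, for such solutions, the critical lower bound along a single sequence of points forces the manifold to be Euclidean. For arbitrary volume growth we find the order of $\min_{B_R}u$ and obtain a rigidity criterion containing the known ones. Finally, for every $n\ge3$ we construct a finite-mass solution on a convex hypersurface which is unbounded from above. Hence the pointwise statements fail when $\theta=0$.
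\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J92, 35B40, 35B53, 53C21.}

\section{Introduction}

Solutions of the \emph{Liouville equation} $-\Delta u=e^u$ in $\RR^2$ describe conformal metrics of constant positive curvature. There are many of them, but Chen--Li \cite{ChenLi} showed that only the round ones have finite area. In dimension $n\ge2$ the corresponding problem is the \emph{$n$-Liouville equation}
\begin{equation}\label{eq}
-\Delta_nu=e^u\quad\text{in }M,\qquad \Delta_nu=\operatorname{div}(|\nabla u|^{n-2}\nabla u).
\end{equation}
For $M=\RR^n$, Esposito \cite{Esp} proved that the solutions with $e^u\in L^1$ are the \emph{bubbles}
\begin{equation}\label{bubble}
\mathcal U_{\lambda,x_0}(x)=\log\frac{n\,\delta_0^{n-1}\lambda^n}{\big(1+(\lambda|x-x_0|)^{\frac n{n-1}}\big)^n},\qquad \delta_0:=\frac{n^2}{n-1}.
\end{equation}
They behave like $-\delta_0\log|x|$ at infinity.

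Throughout the paper $(M,g)$ is a complete, connected, noncompact manifold of dimension $n\ge2$ with $\operatorname{Ric}\ge0$. We fix $o\in M$ and write $r=d(o,\cdot)$, $B_R=B_R(o)$, and $|E|$ for the volume of $E$. Solutions are weak solutions in $W^{1,n}_{loc}\cap L^\infty_{loc}$. They are of class $C^{1,\alpha}_{loc}$ by \cite{DiB,Tol}.

On such manifolds, solutions of the critical $p$-Laplace equation with $1<p<n$ exist only if $M=\RR^n$, by a recent theorem of He--Sun--Wang \cite{HSW}. Equation \eqref{eq} has finite-mass solutions on many nonflat manifolds, so rigidity requires a condition on the decay. For surfaces, such conditions were found by Catino--Monticelli \cite{CM}, Cai--Lai \cite{CaiLai}, Ciraolo--Farina--Polvara \cite{CFP} and Ou \cite{Ou}. In all dimensions, improving on Sun--Wang \cite{SW}, Catino--Monticelli--Roncoroni \cite[Theorem 1.1]{CMR} proved that $M=\RR^n$ and $u$ is a bubble whenever
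\begin{equation}\label{cmr}
u\ge-\delta_0\log r-\alpha\log F(r)\qquad\text{for }r>1,
\end{equation}
where $\alpha\ge0$ and $F$ is positive and nondecreasing with $\int_1^\infty\frac{dt}{tF(t)}=\infty$. They also showed that $\delta_0$ cannot be increased.

Two stronger criteria have appeared since. Cai \cite[Theorem 1.2]{Cai} obtained the same conclusion from
\begin{equation}\label{cai}
u\ge-\delta_0\log r+o(\log r).
\end{equation}
For $n=2$, Ciraolo--Farina--Gatti \cite[Theorem 1.1]{CFG} obtained it from
\begin{equation}\label{cfg}
u\ge-4\log r-\big(F(r)\,r^2/|B_r|\big)^\nu,\qquad 0<\nu<1 .
\end{equation}

All these criteria require the critical bound at every point near infinity. We show that much less is needed. Let $\omega_n$ be the volume of the Euclidean unit ball, let $\sigma=n\omega_n$, and set
$$
\Theta(R)=\frac{|B_R|}{\omega_nR^n},\qquad \theta=\lim_{R\to\infty}\Theta(R),\qquad \Phi(R)=\int_1^R\Theta(t)^{-\frac1{n-1}}\frac{dt}t .
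$$
Thus $\theta$ is the \emph{asymptotic volume ratio}, $\Phi(R)\ge\log R$, and $\log R/\Phi(R)\to\theta^{1/(n-1)}$. For a solution $u$ we put
$$
\Mass=\int_Me^u\in(0,\infty],\qquad \gamma=(\Mass/\sigma)^{\frac1{n-1}},\qquad m(R)=-\min_{\overline B_R}u=-\min_{\partial B_R}u .
$$

\begin{theorem}\label{teo1}
Let $u$ solve \eqref{eq}, and assume one of the following conditions.
\begin{itemize}
\item[(a)] There are radii $R_k\to\infty$ such that
$$u\ge-\delta_0\log R_k-o(\Phi(R_k))\qquad\text{on }\partial B_{R_k}.$$
\item[(b)] There are points $x_k\to\infty$ such that
\begin{equation}\label{points}
u(x_k)\ge-\delta_0\log r(x_k)+o(\log r(x_k)),
\end{equation}
and $u\ge-b\log R_k$ on $\partial B_{R_k}$ for some constant $b$, however large, and some radii $R_k\to\infty$.
\item[(c)] $\Mass<\infty$, $\theta>0$, and \eqref{points} holds for some points $x_k\to\infty$.
\end{itemize}
Then $(M,g)$ is isometric to $\RR^n$ and $u$ is given by \eqref{bubble}.
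\end{theorem}

Condition (a) contains \eqref{cmr}, \eqref{cai} and \eqref{cfg}. Indeed, for $0<\nu<1$ we have $(F\Theta^{-1/(n-1)})^\nu=o(\Phi)$ along some sequence, since otherwise $1/(tF)\le C\Phi'\Phi^{-1/\nu}$ would be integrable at infinity. The remainder $o(\Phi)$ is optimal on every nonflat model manifold (Example \ref{ex}). Part (a) is a refinement of Cai's argument. Parts (b) and (c) are of a different nature, and rest on the following description of the solution at infinity.

\begin{theorem}\label{teo2}
Let $u$ solve \eqref{eq} with $\Mass<\infty$, and assume $\theta>0$. Set $\beta=(\Mass/(\theta\sigma))^{1/(n-1)}$. Then there is a constant $C$ such that
\begin{equation}\label{asy}
-\beta\log r-C\le u\le-\gamma\,\Phi(r)+C\qquad\text{for }r\ge1 .
\end{equation}
In particular
$$\lim_{r(x)\to\infty}\frac{u(x)}{\log r(x)}=-\beta,$$
and $u+\beta\log r$ is bounded at infinity if $\int_1^\infty(\Theta(t)-\theta)\frac{dt}t<\infty$. Moreover $\beta\ge\delta_0$, with equality if and only if $M=\RR^n$ and $u$ is a bubble.
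\end{theorem}

For $n=2$ the lower bound in \eqref{asy} is due to Cai--Lai \cite{CaiLai}, who use conformal coordinates and logarithmic potentials. In $\RR^n$ the asymptotics are due to Esposito \cite{Esp}. The inequality $\beta\ge\delta_0$ is \cite[Lemma 4.1]{CMR}.

The minimum of $u$ can be estimated with no assumption on the mass or on the volume growth.

\begin{proposition}\label{prop}
There is a constant $C_n$, depending only on $n$, such that every solution of \eqref{eq} satisfies
$$
\gamma\le\liminf_{R\to\infty}\frac{m(R)}{\Phi(R)}\le\limsup_{R\to\infty}\frac{m(R)}{\Phi(R)}\le C_n\gamma .
$$
\end{proposition}

The first inequality is the capacitary estimate of \cite{CMR,Cai}, and the last one is new. Cai \cite[Conjecture 3.1]{Cai} conjectured that $\liminf_{r\to\infty}u/\log r=-\infty$ forces $\Mass=\infty$ or $\theta=0$. He proved this for $n=2$, and for $n\ge3$ under the stronger assumption $u/\log r\to-\infty$. We obtain the conjecture in full, in a quantitative form.

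\begin{corollary}\label{cor}
Every solution of \eqref{eq} satisfies
$$
\lim_{R\to\infty}\frac{m(R)}{\log R}=\Big(\frac{\Mass}{\theta\sigma}\Big)^{\frac1{n-1}}\in[\delta_0,+\infty],
$$
where the right-hand side is $+\infty$ if $\Mass=\infty$ or $\theta=0$. In particular Cai's conjecture holds for all $n\ge2$.
\end{corollary}

One would like to drop the hypothesis $\theta>0$ from Theorems \ref{teo1}(c) and \ref{teo2}, that is, to prove that $u/\log r\to-\infty$ for finite-mass solutions when $\theta=0$. Our last result shows that this is false.

\begin{theorem}\label{teo3}
For every $n\ge3$ there is a smooth convex function on $\RR^n$ whose graph $M\subset\RR^{n+1}$ carries a solution of \eqref{eq} with $\Mass<\infty$ and
$$
\liminf_{r(x)\to\infty}\frac{u(x)}{\log r(x)}=-\infty,\qquad\limsup_{r(x)\to\infty}\frac{u(x)}{\log r(x)}=+\infty .
$$
\end{theorem}

Thus, even under nonnegative sectional curvature, a finite-mass solution need not be bounded from above. We make no such claim for $n=2$. The hypothesis $\Mass<\infty$ in Theorem \ref{teo1}(c) is also necessary, as the one-dimensional solutions in \cite[Example 4.6]{CMR} show.

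The positive results start from the fact that finite mass bounds the $n$-energy of $u$ between any two levels. This controls the mean oscillation of $u$ on every ball and replaces the potential theory available for $n=2$. Truncation estimates of this type are classical for equations with $L^1$ data \cite{Ben}. We combine them with a small-mass estimate in the style of Brezis--Merle \cite{BM} and Esposito \cite{Esp}, and with a level-set argument in the style of Talenti \cite{Tal}. The only rigidity result we import is \cite[Theorem 1.1]{CMR} with $F$ constant.

The solution in Theorem \ref{teo3} has infinitely many bubbles. They sit at sharper and sharper conical points, where a bubble costs very little mass. Manifolds with $\operatorname{Ric}\ge0$ that collapse at infinity go back to Croke--Karcher \cite{CK}.

Section \ref{sec2} contains the local estimates. Section \ref{sec3} proves all the results above except Theorem \ref{teo3}, which occupies Section \ref{sec4}. A fixed point lemma used there is proved in Appendix \ref{app}.

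\section{An oscillation inequality}\label{sec2}

In this section $B=B_s(x)$ is any geodesic ball, $\lambda B=B_{\lambda s}(x)$, $\Theta(B)=|B|/(\omega_ns^n)$, and $v_B$ is a median of $v$ on $B$. The constants $c,C$ depend only on $n$. We use three standard consequences of $\operatorname{Ric}\ge0$.

First, by Bishop--Gromov, $\Theta(B_s(x))$ is nonincreasing in $s$ and lies in $[\theta,1]$. Since $M$ is noncompact, also $|\lambda B|\ge2|B|$ for some $\lambda=\lambda(n)$.

Second, if $v\in W^{1,1}(B)$ vanishes on at least half of $B$, then (see \cite{HK,SC})
\begin{equation}\label{sob}
\|v\|_{L^{n/(n-1)}(B)}\le Cs|B|^{-1/n}\int_B|\nabla v| .
\end{equation}

Third, Moser iteration (see \cite{Ser,SC}) shows that if $v\in W^{1,n}(B)$ and $-\Delta_nv\le f$ in $B$, then
\begin{equation}\label{moser}
\sup_{\frac12B}v\le C\fint_Bv^++C\Big(s^{2n}\fint_Bf^2\Big)^{\frac1{2(n-1)}} .
\end{equation}

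We say that $v$ \emph{satisfies $(E_\mu)$} if
$$
\int_{\{k<v<l\}}|\nabla v|^n\le\mu\,(l-k)\qquad\text{for all }k<l .
$$

\begin{lemma}\label{energy}
A solution of \eqref{eq} with $\Mass<\infty$ satisfies $(E_{\Mass})$.
\end{lemma}

\begin{proof}
Put $y=(u-k)^+$, so that $\int_{\{u>k\}}e^y\le e^{-k}\Mass$. Let $\eta$ be a cut-off for $B_R\subset B_{2R}$ with $|\nabla\eta|\le1/R$. Testing \eqref{eq} with $\eta^n(1-e^{-y/(n-1)})$ gives
$$
\frac1{n-1}\int_{\{u>k\}}\eta^n|\nabla u|^ne^{-\frac y{n-1}}\le\Mass+n\int_{\{u>k\}}\big(\eta^n|\nabla u|^ne^{-\frac y{n-1}}\big)^{\frac{n-1}n}\big(|\nabla\eta|^ne^y\big)^{\frac1n}.
$$
By Young's inequality the left-hand side stays bounded as $R\to\infty$. H\"older's inequality then gives $\int_{\{u>k\}}|\nabla u|^{n-1}<\infty$. Now test \eqref{eq} with $\eta\min\{y,l-k\}$. The term containing $\nabla\eta$ is $O(1/R)$, and the claim follows as $R\to\infty$.
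\end{proof}

\begin{lemma}\label{osc}
Let $v\in W^{1,n}(B)$ satisfy $(E_\mu)$ in $B$, and set $W=W(B):=(\mu/\Theta(B))^{1/(n-1)}$. Then
\begin{equation}\label{jn}
\fint_B\exp\big(c|v-v_B|/W\big)\le C,
\end{equation}
and for every ball $B'\subset B$ of radius $s'\le s$,
\begin{equation}\label{med}
|v_{B'}-v_B|\le CW\log(2s/s').
\end{equation}
If $\Delta_nv\le0$ in $B$, then
\begin{equation}\label{low}
\inf_{\frac12B}v\ge v_B-CW .
\end{equation}
If $v\in W_0^{1,n}(B)$, then \eqref{jn} also holds with $0$ in place of $v_B$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $E_k=B\cap\{v>v_B+k\}$. Apply \eqref{sob} to $\min\{(v-v_B-k)^+,l\}$. By H\"older's inequality and $(E_\mu)$,
$$
l\,|E_{k+l}|^{\frac{n-1}n}\le Cs|B|^{-\frac1n}(\mu l)^{\frac1n}|E_k|^{\frac{n-1}n},\qquad\text{that is,}\qquad|E_{k+l}|\le\frac{CW}l|E_k| .
$$
With $l=2CW$ we see that $|E_k|$ decays exponentially. The same argument applies to $-v$, which proves \eqref{jn}.

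Each of the inequalities $v\ge v_{B'}$ and $v\le v_{B'}$ holds on half of $B'$, and $|B'|\ge(s'/2s)^n|B|$. Hence \eqref{jn} implies \eqref{med}. Estimate \eqref{low} follows from \eqref{jn} and from \eqref{moser} applied to $v_B-v$. For the last claim, extend $v$ by zero to a ball $\lambda B$ with $|\lambda B|\ge2|B|$, on which $0$ is a median.
\end{proof}

\begin{lemma}\label{small}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $v\in W^{1,n}(B)\cap L^\infty(B)$ solve $-\Delta_nv=f$ in $B$, where
$$
0\le f\le\Lambda s^{-n}(1+e^v),\qquad\int_Bf\le\eps_0\Theta(B),\qquad\fint_Bv^+\le\Lambda .
$$
Then $v\le C(n,\Lambda)$ in $\frac14B$.
\end{lemma}

\begin{proof}
Fix $\eps_0$ so that $c\,(2^{n-2}\eps_0)^{-1/(n-1)}\ge2$, with $c$ as in \eqref{jn}. Let $v_0$ be the $n$-harmonic function with $w:=v-v_0\in W_0^{1,n}(B)$. By comparison, $w\ge0$. Test the difference of the two equations with truncations of $w$, and use
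$$\langle|\xi|^{n-2}\xi-|\xi'|^{n-2}\xi',\xi-\xi'\rangle\ge2^{2-n}|\xi-\xi'|^n .$$
This shows that $w$ satisfies $(E_\mu)$ with $\mu=2^{n-2}\eps_0\Theta(B)$. Hence $\fint_Be^{2w}\le C$. Since $v_0\le v$, estimate \eqref{moser} gives $v_0\le C\Lambda$ in $\frac12B$. Therefore $s^{2n}\fint_{\frac12B}f^2\le C(n,\Lambda)$, and we conclude by applying \eqref{moser} to $v$ in $\frac12B$.
\end{proof}

The next lemma is a variant of \cite[Lemma 4.2]{CMR} in which the values of $v$ inside $U$ play no role.

\begin{lemma}\label{cap}
Let $U\Subset\Omega\Subset M$ be open, and let $v\in C^1(M)$ solve $-\Delta_nv=f\ge0$. Let $0\le\varphi\le1$ be Lipschitz, with $\varphi=1$ on $U$ and $\varphi=0$ outside $\Omega$. Then, for every $k\ge\max_{\partial U}v$,
$$
\int_{U\cup\{v\le k\}}f\varphi^n\le\Big(k-\min_{\overline\Omega}v\Big)^{n-1}\int_M|\nabla\varphi|^n .
$$
\end{lemma}

\begin{proof}
For $\eps>0$ put $w=v-\min_{\overline\Omega}v+\eps$ and $k'=k-\min_{\overline\Omega}v+\eps$. Define
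$$\eta=(k')^{1-n}\ \text{ in }U,\qquad\eta=\min\{(k')^{1-n},\varphi^nw^{1-n}\}\ \text{ in }\Omega\setminus U,$$
and $\eta=0$ outside $\Omega$. The definitions agree on $\partial U$, so $\eta$ is Lipschitz. Young's inequality gives $|\nabla w|^{n-2}\langle\nabla w,\nabla(\varphi^nw^{1-n})\rangle\le|\nabla\varphi|^n$, and therefore $\int f\eta\le\int|\nabla\varphi|^n$. Since $\eta\ge(k')^{1-n}\varphi^n$ on $U\cup\{v\le k\}$, it remains to let $\eps\to0$.
\end{proof}

For $1\le\varrho<R$ we shall use the cut-off equal to $1$ in $B_\varrho$, to $0$ outside $B_R$, and to $\frac{\Phi(R)-\Phi(r)}{\Phi(R)-\Phi(\varrho)}$ in between. By Bishop--Gromov, $\frac d{dt}|B_t|\le\sigma t^{n-1}\Theta(t)=\sigma\Phi'(t)^{1-n}$, so
\begin{equation}\label{cut}
\int_M|\nabla\varphi|^n\le\sigma\big(\Phi(R)-\Phi(\varrho)\big)^{1-n}.
\end{equation}
Hence, for $v$ as in Lemma \ref{cap} and $U\subset B_\varrho$,
\begin{equation}\label{drop}
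\max_{\partial U}v-\min_{\overline B_R}v\ge\Big(\frac1\sigma\int_Uf\Big)^{\frac1{n-1}}\big(\Phi(R)-\Phi(\varrho)\big).
\end{equation}

\section{Proof of Proposition \ref{prop} and Theorems \ref{teo1} and \ref{teo2}}\label{sec3}

\begin{proof}[Proof of Proposition \ref{prop}]
Apply \eqref{drop} to $u$ with $U=B_\varrho$ and divide by $\Phi(R)$. Letting $R\to\infty$ and then $\varrho\to\infty$ gives the first inequality.

For the last one we may assume $\Mass<\infty$, so that Lemma \ref{osc} applies to $u$ with $\mu=\Mass$. Let $s_i=2^{1-i}R$ for $0\le i\le I$, where $s_I\in[4,8)$. By \eqref{low} and \eqref{med},
$$
m(R)\le-u_{B_{2R}}+CW(B_{2R})\le\max_{\overline B_8}|u|+C\sum_{i=0}^IW(B_{s_i}).
$$
We have $\Theta(s)\ge4^{-n}\Theta(t)$ for $s/4\le t\le s/2$, and so $W(B_s)\le C\gamma\,(\Phi(s/2)-\Phi(s/4))$. The sum telescopes and is at most $C\gamma\,\Phi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
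Here $C$ may depend on $u$ and $M$. Since $\Theta(B)\ge\theta$, we have $W(B)\le C$ for every ball $B$.

\emph{Step 1: bounded oscillation on spheres.} Let $R=r(x)$ be large and $B=B_{R/2}(x)$. Since $e^u\in L^1(M)$, we have $\int_Be^u\le\eps_0\theta\le\eps_0\Theta(B)$. From $\frac12|B|e^{u_B}\le\int_Be^u$ we also get $R^ne^{u_B}\le C$. By \eqref{jn}, Lemma \ref{small} applies to $v=u-u_B$. Together with \eqref{med} and \eqref{low}, it gives
$$u(x)\le u_B+C\le u_{B_{2R}}+C\le-m(R)+C .$$
Thus
\begin{equation}\label{sph}
-m(r(x))\le u(x)\le-m(r(x))+C_*\qquad\text{for all }x\in M,
\end{equation}
for some constant $C_*$. By Proposition \ref{prop}, $u\to-\infty$ at infinity.

\emph{Step 2: the lower bound.} The sets $\{-u<t\}$ are bounded. Let $V(t)$ be their volume. The sharp isoperimetric inequality \cite{Bre,BaKr} states that a bounded set $E$ has perimeter at least $n(\omega_n\theta)^{1/n}|E|^{(n-1)/n}$. By the coarea formula, H\"older's inequality and Lemma \ref{energy}, for $l>0$,
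$$
l\,n(\omega_n\theta)^{\frac1n}V(t)^{\frac{n-1}n}\le\int_{\{t<-u<t+l\}}|\nabla u|\le(\Mass l)^{\frac1n}\big(V(t+l)-V(t)\big)^{\frac{n-1}n}.
$$
This says that $V(t+l)\ge(1+nl/\beta)V(t)$. Iterating and letting $l\to0$, we find $V(t)\ge C^{-1}e^{nt/\beta}$ for large $t$. Since $m$ is nondecreasing, \eqref{sph} gives $\{-u<m(R)-C_*\}\subset B_R$. Hence $e^{n\,m(R)/\beta}\le CR^n$, that is,
$$m(R)\le\beta\log R+C .$$
This is the lower bound in \eqref{asy}. Proposition \ref{prop} gives $\liminf m(R)/\log R\ge\gamma\theta^{-1/(n-1)}=\beta$, so $u/\log r\to-\beta$ by \eqref{sph}.

\emph{Step 3: rigidity.} If $\beta\le\delta_0$, then \eqref{cmr} holds with $F$ constant. By \cite[Theorem 1.1]{CMR}, $M=\RR^n$ and $u$ is a bubble. Bubbles have $\beta=\delta_0$. This proves the last assertion of the theorem.

\emph{Step 4: the upper bound.} Since $\beta\ge\delta_0>n$, the integral $J=\int_{\{r>1\}}e^u\Phi(r)$ is finite. Apply Lemma \ref{cap} with $U=B_1$, $\Omega=B_R$, $k=\max_Mu$, and the cut-off of \eqref{cut} with $\varrho=1$. On $\{r>1\}$ we have $\varphi^n\ge1-n\Phi(r)/\Phi(R)$, so
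$$
\Mass-\frac{nJ}{\Phi(R)}\le\sigma\Big(\frac{k+m(R)}{\Phi(R)}\Big)^{n-1}.
$$
Hence $m(R)\ge\gamma\Phi(R)-C$, and \eqref{sph} completes the proof of \eqref{asy}. Finally,
$$0\le\beta\log R-\gamma\Phi(R)\le C\int_1^R(\Theta(t)-\theta)\frac{dt}t,$$
which gives the statement about $u+\beta\log r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Mass=\infty$ or $\theta=0$, use Proposition \ref{prop} and $\log R/\Phi(R)\to\theta^{1/(n-1)}$. Otherwise use Theorem \ref{teo2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Under (a), Proposition \ref{prop} gives $0<\gamma\le\delta_0\theta^{1/(n-1)}$. Hence $\theta>0$, $\Mass<\infty$ and $\beta\le\delta_0$. Condition (b) implies (c) by Corollary \ref{cor}. Under (c) we have $\beta\le\delta_0$, because $u/\log r\to-\beta$. In each case Theorem \ref{teo2} concludes the proof.
\end{proof}

\begin{example}[Sharpness of the remainder]\label{ex}
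Let $g=ds^2+\psi(s)^2g_{\mathbb S^{n-1}}$ be a nonflat model metric on $\RR^n$ with $\operatorname{Ric}\ge0$. Then $\psi'$ decreases from $1$ to some $a\in[0,1)$, and $\theta=a^{n-1}$. The radial solution with $u(o)=\kappa$ exists near $o$ by the contraction principle. The computation in \cite[Lemma 3.3]{CMR}, which uses only $0\le\psi'\le1$, shows that it is global and decreasing, has finite mass, and satisfies
$$
\gamma^n\le\delta_0\int_0^\infty\psi'\psi^{n-1}e^u\,ds\le\delta_0\big(e^\kappa S^n+\psi'(S)\gamma^{n-1}\big)\qquad\text{for all }S>0 .
$$
Thus $\limsup_{\kappa\to-\infty}\gamma\le\delta_0a$. Use Theorem \ref{teo2} if $a>0$ and Proposition \ref{prop} if $a=0$. It follows that for every $\eps>0$ there is a solution with $u\ge-\delta_0\log r-\eps\Phi(r)$ near infinity. For $n=2$, compare \cite{CFG}.
\end{example}

\section{Proof of Theorem \ref{teo3}}\label{sec4}

Let $n\ge3$. We build a convex hypersurface with infinitely many slightly rounded vertices $p_j$. We then solve a modified equation, in which the mass near each $p_j$ is a parameter, and show that the modification is inactive.

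\subsection{The manifold}
The construction depends on parameters, which are chosen in the order
$$
K_0,\ T_0,\ \eta_0,\ T_0',\ \tau_0,\qquad\text{and then}\qquad K_j,\ a_j,\ T_j,\ R_j,\ T_j',\ \tau_j\quad(j=1,2,\dots).
$$
Each of $K_j,T_j,R_j,T_j'$ is large, and each of $\eta_0,a_j,\tau_j$ is small, in terms of the parameters preceding it. We write $C_j$ for constants depending only on $n,K_0,\dots,K_j$, and $C_j'$ for constants which may also depend on $a_j$ and $T_j$.

Fix a smooth even convex function $\chi>0$ on $\RR$, constant near $0$, with $\chi(t)=|t|$ for $|t|\ge\frac12$. For $x=(x',x_n)\in\RR^n$ let $N_K(x)=(K^2|x'|^2+x_n^2)^{1/2}$. Put
$$p_0=0,\quad p_j=R_je_n,\quad L_1=K_0,\quad L_{j+1}=L_j+4+K_j,\quad c_j=\frac1{4L_{j+1}},$$
and define
$$
\psi_0=N_{K_0},\qquad\psi_j(x)=(L_j+1)R_j+(L_j+4)(x_n-R_j)+N_{K_j}(x-p_j)\quad(j\ge1).
$$
Let $\tilde\psi_j$ be obtained from $\psi_j$ by replacing $N_{K_j}$ with $\tau_j\chi(N_{K_j}/\tau_j)$. We take regularized maxima:
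$$
\phi_0=\tilde\psi_0,\qquad\phi_j=\tfrac12\big(\phi_{j-1}+\tilde\psi_j+\chi(\phi_{j-1}-\tilde\psi_j)\big).
$$
Each $\phi_j$ is smooth, convex and $L_{j+1}$-Lipschitz. The difference $\tilde\psi_j-\phi_{j-1}$ is at most $-2R_j$ at $0$ and at least $R_j-1$ at $p_j$. Hence
$$
\phi_j=\phi_{j-1}\ \text{ on }\{|x|\le c_jR_j\},\qquad\phi_j=\tilde\psi_j\ \text{ on }\{|x-p_j|\le c_jR_j\}.
$$
As $R_j$ grows fast, $\phi=\lim\phi_j$ is smooth and convex. Its graph
$$M=(\RR^n,\ g=dx^2+d\phi\otimes d\phi)$$
is complete and has nonnegative sectional curvature. We take $o=0$.

On $B_{4\sqrt{R_{j+1}}}$ we have $\phi=\phi_j$, so that $dx^2\le g\le C_j\,dx^2$. We take $R_{j+1}$ so large that all the balls used at stage $j$ lie in this set. They therefore satisfy
\begin{equation}\label{dens}
\Theta(B)\ge1/C_j .
\end{equation}

The graph of $\psi_j$ is a cone over a smooth compact link $\Sigma_j$, which depends only on $K_0,\dots,K_j$. Let $\alpha_j$ be the area of $\Sigma_j$. Let $r_j$ be the distance from the vertex on this cone, so that $|x-p_j|\le r_j(x)\le C_j|x-p_j|$.

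Translate the vertex to the origin of $\RR^{n+1}$. The part of the solid cone inside the unit ball is a convex body contained in $\{|x'|\le(L_j+5)/K_j\}\times[-1,1]^2$, where $L_0:=0$. Surface area is monotone on convex bodies, so $\alpha_j\le C(n,L_j)K_j^{2-n}$. Since $n\ge3$, we can choose $K_j$ so that
$$
b_j:=\alpha_j\beta_*^{n-1}\le2^{-j-3}\eps_0,\qquad\text{where }\beta_*:=8n .
$$

Set $\ell_0=1$ and $\ell_j=c_jR_je^{-T_j-1}$ for $j\ge1$. When $j$ is fixed we use the coordinate $t=\log(r_j/\ell_j)$, and we put
$$U_j=\{r_j<\ell_j\}=\{t<0\},\qquad U_*=M\setminus\bigcup_jU_j .$$
For $\tau_j$ small the metric is exactly conical on the neck $\{-T_j'-1\le t\le T_j+1\}$:
$$g=r_j^2\,(dt^2+g_{\Sigma_j}).$$

\subsection{The modified problem}
Let $h=\eta_0(1+r)^{-n-1}$, where $\eta_0$ is so small that $\int_Mh\le\eps_0/4$. Let $0<a_j<b_j$ for $j\ge1$. Lemma \ref{fix} provides numbers $\rho_0=b_0$ and $\rho_j\in[a_j,b_j]$, and a function $u\in C^1(M)$ satisfying $(E_{\eps_0/2})$, such that
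\begin{equation}\label{mod}
-\Delta_nu=f:=\begin{cases}\lambda_je^u&\text{in }U_j,\\ \min\{e^u,h\}&\text{in }U_*,\end{cases}\qquad\lambda_j:=\frac{\rho_j}{\int_{U_j}e^u}.
\end{equation}
Moreover $\lambda_0=1$, and for $j\ge1$
\begin{equation}\label{alt}
\lambda_j<1\ \Longrightarrow\ \rho_j=a_j,\qquad\qquad\lambda_j>1\ \Longrightarrow\ \rho_j=b_j .
\end{equation}
We have to prove that $e^u\le h$ in $U_*$ and that $\lambda_j=1$ for all $j$.

Define the nonincreasing function
$$\uu_j(t)=\min\{u(x):r_j(x)\le\ell_je^t\},$$
and let $\eps_j'$ be the maximum of $r_j^nh$ on $\{0\le t\le T_j+1\}$. We have $\eps_0'\le C_0\eta_0$ and $\eps_j'\le C_j/R_j$ for $j\ge1$. So $\eps_j'$ is as small as we wish in terms of $C_j'$. In particular we may assume $\int_{\{t<T_j\}}f\le\rho_j+\eps_j'\alpha_jT_j\le2b_j$.

In the next two lemmas, gradients and integrals on the neck refer to the cylindrical metric $dt^2+g_{\Sigma_j}$, unless $dV_g$ is written. This does not change the $n$-energy, and $dV_g=r_j^n\,dt\,dV_{\Sigma_j}$.

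\begin{lemma}\label{neck}
For $-T_j'\le t_0\le T_j$ we have
\begin{equation}\label{n1}
u\le\uu_j(t_0)+C_j\qquad\text{on }\{t=t_0\}.
\end{equation}
Let $-T_j'\le t_1<t_2\le T_j$, and put $A=\{t_1<t<t_2\}$, $D=\uu_j(t_1)-\uu_j(t_2)$ and $b'=\int_{\{t<t_2\}}f\,dV_g$. Then
\begin{equation}\label{n2}
\alpha_j\frac{(D-C_j)_+^n}{(t_2-t_1)^{n-1}}\le\int_A|u_t|^n\le\int_A|\nabla u|^n\le b'D+C_j,
\end{equation}
and
\begin{equation}\label{n3}
D\le5\beta_*(t_2-t_1)+C_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j(x)=s:=\ell_je^{t_0}$. Since $\Sigma_j$ is smooth and compact, there is a small $\kappa_j=1/C_j$ such that $B=B_{\kappa_js}(x)$ lies in $\{s/2<r_j<2s\}$ and $\Theta(B)\ge\frac12$. Hence $\int_Bf\,dV_g\le\eps_0\Theta(B)$. Using \eqref{med}, \eqref{low} and \eqref{dens} in a ball $B_{C_js}(p_j)$, we get
$$\uu_j(t_0)\ge u_B-C_j .$$
If $B$ meets $U_j$, then $s\le2\ell_j$. In this case $\int_{U_j}e^u\,dV_g\ge C_j^{-1}s^ne^{\uu_j(t_0)}$, so $\lambda_js^ne^{u_B}\le C_j$. On $B\cap U_*$ we have $s^nf\le s^nh\le C_j$. Thus Lemma \ref{small} applies to $u-u_B$ and gives
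\begin{equation}\label{n4}
u(x)\le u_B+C_j .
\end{equation}
This proves \eqref{n1}.

The first inequality in \eqref{n2} follows from \eqref{n1} and H\"older's inequality along the $t$-lines. For the last one, put $k=\uu_j(t_2)+C_j$. By \eqref{n1} we have $k-C_j\le u\le k+D$ in $A$, and $u\le k$ on $\{t=t_2\}$. Test \eqref{mod} with $\min\{(u-k)^+,D\}$ restricted to $\{t<t_2\}$. This bounds the energy of $A\cap\{u>k\}$ by $b'D$. The energy of $A\cap\{u\le k\}$ is at most $C_j$ by $(E_{\eps_0/2})$.

Finally, if $D\ge2C_j$ and $b_jD\ge C_j$, then \eqref{n2} gives $\alpha_j(D/2)^n\le3b_jD(t_2-t_1)^{n-1}$. Since $(3\cdot2^n)^{1/(n-1)}\le5$, we obtain \eqref{n3}.
\end{proof}

The key point is that a mass as large as $b_j$ must concentrate at the vertex.

\begin{lemma}\label{conc}
If $\rho_j=b_j$, then $\displaystyle\int_{U_j}e^u\,dV_g\ge C_j^{-1}\ell_j^n\exp\big(\uu_j(0)+T_j'\big)$.
\end{lemma}

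\begin{proof}
We omit the index $j$. Let
$$A_-=\{-T'<t<0\},\qquad A_+=\{0<t<T\},\qquad H=|\nabla u|^{n-2}u_t^2-\tfrac1n|\nabla u|^n .$$
Let $\zeta(t)$ vanish outside $[-T',T]$, equal $1$ at $t=0$, and be affine on $[-T',0]$ and on $[0,T]$. The function $u$ minimizes the convex functional $\frac1n\int|\nabla v|^n-\int fv\,dV_g$ under compactly supported variations. Differentiating along $v=u(t+\eps\zeta(t),\cdot)$ gives the Pohozaev identity
\begin{equation}\label{poh}
\frac1{T'}\int_{A_-}H-\frac1T\int_{A_+}H=\int\zeta\,u_tf\,dV_g .
\end{equation}

Put $d=(\uu(0)-\uu(T))/T$. Apply Lemma \ref{cap} with $\varphi=1-t/T$ on $A_+$. With \eqref{n1} this gives $b\le\alpha(d+C/T)^{n-1}$. Together with \eqref{n3},
$$\beta_*-C/T\le d\le5\beta_*+C/T .$$
Since $H\ge|u_t|^n-\frac1n|\nabla u|^n$, estimate \eqref{n2} yields
$$
\frac1T\int_{A_+}H\ge\alpha\Big(d-\frac CT\Big)^n-\frac1n\Big((b+\eps'\alpha T)\,d+\frac CT\Big).
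$$
For $d\ge\beta_*$ we have $\alpha d^n-bd/n\ge\frac{n-1}n\beta_*b=(8n-8)b$. So, choosing first $T$ large and then $\eps'$ small,
$$
\frac1T\int_{A_+}H\ge(8n-9)b,\qquad\int_{A_+}|u_t|f\,dV_g\le\eps'\int_{A_+}|u_t|\le b .
$$
In $A_-$ we have $u_tf=\partial_tf$. Integrating by parts and discarding the nonnegative boundary term at $t=0$, we get
$$
\int_{A_-}\zeta\,u_tf\,dV_g\ge-\int_{A_-}(n\zeta+\zeta')f\,dV_g\ge-(n+1)b .
$$
Now \eqref{poh} and \eqref{n2} give
$$
(7n-11)\,b\,T'\le\int_{A_-}H\le\int_{A_-}|\nabla u|^n\le b\big(\uu(-T')-\uu(0)\big)+C .
$$
For $T'$ large it follows that $\uu(-T')\ge\uu(0)+(n+1)T'$. The set $\{t<-T'\}$ has volume at least $C^{-1}\ell^ne^{-nT'}$, and the lemma follows.
\end{proof}

\subsection{End of the proof}

\emph{Step 1: $e^u\le h$ in $U_*$.} Since $\rho_0=b_0=\int_{U_0}e^u$, Lemma \ref{conc} and \eqref{n1} give
\begin{equation}\label{zero}
u\le-T_0'+C_0\qquad\text{on }\{1\le r_0\le2\}.
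\end{equation}
We have $U_0\subset B_1\subset\{r_0<1+\tau_0\}$. Hence $\Theta(1)\le2\alpha_0/\sigma$ for $\tau_0$ small, and the same bound holds for $\Theta(R)$ when $R\ge1$. Put $m(R)=-\min_{\overline B_R}u$. By \eqref{drop} with $U=U_0$ and $\varrho=1$,
\begin{equation}\label{far}
m(R)\ge T_0'-C_0+4n\log R\qquad\text{for }R>1 .
\end{equation}

Let $x\in U_*$ with $\sqrt{R_j}\le r(x)<\sqrt{R_{j+1}}$, where $R_0:=0$. We claim that $u(x)\le u_B+C_j'$ for some ball $B\subset B_{2r(x)}$ centered at $x$, of radius at least $r(x)/C_j'$. If $r_j(x)\le\ell_je^{T_j}$, this is \eqref{n4}. Otherwise there is such a ball $B$ disjoint from all the $U_i$. There $f\le h\le Cr(x)^{-n}$, and the claim follows from \eqref{moser} and \eqref{jn}. By \eqref{med}, \eqref{low} and \eqref{dens} we deduce
\begin{equation}\label{out}
u(x)\le-m(r(x))+C_j' .
\end{equation}
Combining \eqref{zero}, \eqref{far} and \eqref{out}, we find
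$$u(x)\le-T_0'+C_j'-4n\log(1+r(x)).$$
We choose $T_0'\ge C_0'-\log\eta_0$, and $R_j$ so large that $C_j'\le\log\sqrt{R_j}$ for $j\ge1$. Then $e^u\le h$ in $U_*$.

\emph{Step 2: $\lambda_j=1$ for $j\ge1$.} On $\overline U_j$ we have $R_j/2\le r\le C_jR_j$. Applying \eqref{out} on $\partial U_j$, and then \eqref{far}, we get
\begin{equation}\label{back}
\uu_j(0)\le-m(R_j/2)+C_j'\le-4n\log R_j+C_j' .
\end{equation}

Suppose first that $\rho_j=a_j$. For $x\in U_j$ let $B=B_{\kappa_j\ell_j}(x)$, with $\kappa_j=1/C_j$ so small that $B\subset\{t<1\}$. Choosing $a_j$ small and then $R_j$ large, we have by \eqref{dens}
$$\int_Bf\le a_j+\eps_j'\alpha_j\le\eps_0\Theta(B).$$
As in the proof of \eqref{n1}, we have $\uu_j(0)\ge u_B-C_j$ and $\lambda_j\ell_j^ne^{u_B}\le C_j$. Lemma \ref{small} then gives $u\le\uu_j(0)+C_j$ in $U_j$. By \eqref{back},
$$\int_{U_j}e^u\le C_j'R_j^{-3n}<a_j .$$
So $\lambda_j>1$, which contradicts \eqref{alt}.

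Suppose next that $\rho_j=b_j$. By \eqref{low} and \eqref{med} in a ball $B_{C_jR_j}$, we have $\uu_j(0)\ge u_{B_1}-C_j\log R_j$. By Lemma \ref{fix}, $u_{B_1}$ is bounded below in terms of the parameters of stage $0$. Hence $\uu_j(0)$ has a lower bound depending only on parameters chosen before $T_j'$. For $T_j'$ large, Lemma \ref{conc} gives $\int_{U_j}e^u>b_j$. So $\lambda_j<1$, which again contradicts \eqref{alt}.

Therefore $a_j<\rho_j<b_j$, and $\lambda_j=1$ by \eqref{alt}. Together with Step 1, this shows that $u$ solves \eqref{eq}, with $\Mass\le\eps_0/2$ and $\int_{U_j}e^u\ge a_j$ for all $j\ge1$.

\emph{Step 3: behavior at infinity.} We have $|U_j|\le C_jR_j^n$ and $\log C_j'=o(\log R_j)$. Hence $\limsup u/\log r\ge-n>-\delta_0$, and Theorem \ref{teo2} forces $\theta=0$. By Corollary \ref{cor}, $m(R)/\log R\to\infty$. Thus $\liminf u/\log r=-\infty$, and by \eqref{back}
$$Q_j:=-\uu_j(0)/\log R_j\longrightarrow\infty .$$

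We may assume $T_j'\ge j\log R_j$. Put $k_j=\min\{j,Q_j/(10\beta_*)\}$, so that $k_j\to\infty$. By \eqref{n1} and \eqref{n3},
$$u\le-\tfrac12Q_j\log R_j+C_j\qquad\text{on }\{-k_j\log R_j\le t\le0\}.$$
For large $j$ this region carries mass at most $a_j/2$. So the set $\{t<-k_j\log R_j\}$ carries mass at least $a_j/2$, while its volume is at most $C_jR_j^{n(1-k_j)}$. We conclude that
$$
\sup_{U_j}u\ge n(k_j-1)\log R_j-o(\log R_j).
$$
Since $\log r\sim\log R_j$ on $U_j$, we get $\limsup u/\log r=+\infty$. This proves Theorem \ref{teo3}. \qed

\appendix

\section{A fixed point lemma}\label{app}

\begin{lemma}\label{fix}
Let $U_0\subset B_1,\ U_1,U_2,\dots$ be a locally finite family of disjoint nonempty bounded open subsets of $M$, and let $U_*=M\setminus\bigcup_jU_j$. Let $h\ge0$ be continuous, $b_0>0$, and $0<a_j<b_j$ for $j\ge1$. Assume that
$$\sum_{j\ge0}b_j+\int_Mh\le\mu:=\eps_0/2 .$$
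Then there are numbers $\rho_0=b_0$ and $\rho_j\in[a_j,b_j]$, and a function $u\in C^1(M)$, for which $(E_\mu)$, \eqref{mod} and \eqref{alt} hold and $\lambda_0=1$. Moreover, $|u_{B_1}|$ is bounded in terms of $b_0$, $|U_0|$ and the metric on $B_2$.
\end{lemma}

\begin{proof}
Let $v\in W^{1,n}_{loc}(M)$ satisfy $(E_\mu)$ and $\int_{U_0}e^v=b_0$. If $\Theta(B)\ge\frac12$, then $\fint_Be^{2|v-v_B|}\le C$, by \eqref{jn} and the choice of $\eps_0$. Cover $\overline B_R$ by finitely many such balls contained in $B_{R+1}$. By \eqref{med},
$$\int_{B_R}e^{2|v-v_{B_1}|}\le C(R),$$
where $C(R)$ depends only on the metric on $B_{R+1}$. The case $R=1$ and the normalization of $v$ give the stated bound for $v_{B_1}$. Hence
\begin{equation}\label{exp}
\int_{B_R}e^{2|v|}\le C(R).
\end{equation}
Let $f[v,\rho]$ denote the right-hand side of \eqref{mod} with $v$ in place of $u$. By \eqref{exp} it is bounded in $L^2(B_R)$, uniformly in $v$ and $\rho$. Its integral over $M$ is at most $\mu$.

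Fix $k$ and a smooth bounded domain $\Omega_k$ containing $B_k$ and $U_0,\dots,U_k$. Consider the pairs $(f,\rho)$ with
$$f\in L^2(\Omega_k),\qquad f\ge0,\qquad\int f\le\mu,\qquad\rho\in\prod_{j=1}^k[a_j,b_j].$$
Given such a pair, solve $-\Delta_nw=f$ in $W_0^{1,n}(\Omega_k)$ and extend $w$ by zero. Add a constant to obtain a function $v$ with $\int_{U_0}e^v=b_0$. Testing with truncations of $w$ shows that $v$ satisfies $(E_\mu)$. Let $\tilde f$ equal $f[v,\rho]$ on $\Omega_k\setminus\bigcup_{j>k}U_j$ and $0$ elsewhere. Let $\tilde\rho_j$ be the point of $[a_j,b_j]$ nearest to $2\rho_j-\int_{U_j}e^v$.

The map $(f,\rho)\mapsto(\tilde f,\tilde\rho)$ sends this closed convex set into a bounded subset of itself. It is continuous and compact. Indeed, $L^2$ embeds compactly in the dual of $W_0^{1,n}$, the inverse of $-\Delta_n$ is continuous, and $w\mapsto e^w$ is continuous from $W_0^{1,n}$ to $L^2$. Schauder's theorem gives a fixed point, with associated function $u_k$. At a fixed point, $\int_{U_j}e^{u_k}>\rho_j$ forces $\rho_j=a_j$, and $\int_{U_j}e^{u_k}<\rho_j$ forces $\rho_j=b_j$. This is \eqref{alt} for $j\le k$.

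By \eqref{exp} and by \eqref{moser} applied to $\pm u_k$, the functions $u_k$ are locally uniformly bounded. Hence so are their right-hand sides, and $(u_k)$ is bounded in $C^{1,\alpha}_{loc}$ by \cite{DiB,Tol}. Along a subsequence, $u_k$ converges in $C^1_{loc}$ and each $\rho_j$ converges. The conditions $(E_\mu)$, \eqref{mod} and \eqref{alt} pass to the limit.
\end{proof}

\end{document}
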